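\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz,float,algorithm,algpseudocode}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wh}{\widehat}

\title{Smooth Continuum-Armed Bandits under a Margin Condition:\\
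Sublevel-Set Geometry and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Lipschitz objective, the volume of the near-optimal region
determines how many places a noisy optimizer has to search. For a smoother
objective it does not, because that region may be a long and thin valley.
We determine the minimax rates of noisy global minimization and of
continuum-armed bandits for $\beta$-H\"older functions on $[0,1]^d$ with
margin exponent $\alpha$, for all $\alpha,\beta,d$ and without assumptions
on the shape of the sublevel sets. The optimization error has order
$T^{-\beta/(2\beta+s)}$ and the regret is $T$ times larger, where
\[
s=d-\lfloor q\alpha\rfloor-
\min\Bigl\{1,\ \frac\beta q\bigl(q\alpha-\lfloor q\alpha\rfloor\bigr)\Bigr\}.
\]
Here $q=\beta\wedge1$ for minimization over the cube, and
$q=\beta\wedge2$ when the minimum is unconstrained. The bounds match up to
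constants, except at finitely many critical values of $\alpha$, where they
match up to a logarithmic factor. At high smoothness, $s$ is a staircase in
$\alpha$, and the familiar exponent $d-\alpha\beta$ is wrong whenever
$\alpha\beta>1$. The main tool is a multiscale inequality that bounds
covering numbers of sublevel sets by their volumes in every codimension.
A second procedure adapts to $\alpha$ at a logarithmic cost.
\end{abstract}

{\small\noindent\textbf{Keywords.}
Continuum-armed bandits; zeroth-order optimization; margin condition;
minimax rates; sublevel-set geometry.\par}

\section{Introduction}
Tuning an experiment, a price or a simulator often means minimizing a
nonconvex function that can only be evaluated with noise. The
continuum-armed bandit model describes this task
\citep{Agrawal1995,Kleinberg2004}. Two properties of the objective make it
easier. Smoothness lets one evaluation inform us about nearby points.
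A margin condition, which says that nearly optimal points occupy little
volume, lets a sequential method discard most of the domain.

Their joint effect is well understood at low smoothness. For H\"older
exponent $\beta\le1$ and margin exponent $\alpha$, the problem behaves as
if its dimension were $d-\alpha\beta$. At higher smoothness, the results
known to us either ignore the margin, use only low-order smoothness, or
add a regularity assumption that rules out thin sublevel sets. That
assumption excludes even $f(x)=(x_1-1/2)^2$ on the square. The minimax
rate under smoothness and margin alone has, to our knowledge, remained
open.

This paper answers three questions.
\begin{itemize}
\item What does the volume of the sublevel sets of a smooth function
imply about their covering numbers?
\item What are the minimax optimization error and regret for arbitrary
$\alpha$, $\beta$ and $d$?
\item Can these rates be reached when $\alpha$ is unknown?
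\end{itemize}

\subsection{Near-optimal cells}
\label{sec:cells}
Let $\cX=[0,1]^d$, $f^*=\min_{\cX}f$ and $\Delta=f-f^*$. Write
\[
E_f(t):=\{x\in\cX:\Delta(x)\le t\},\qquad V_f(t):=\Leb E_f(t).
\]
On a cube of side $h$, a polynomial approximates $f$ with error of order
$h^\beta$. About $h^{-2\beta}$ noisy evaluations estimate $f$ on that cube
to the same accuracy. The cost of optimization is therefore governed by
\[
N_f(h;A):=\#\{\text{dyadic cubes of side $h$ that meet }E_f(Ah^\beta)\}.
\]
If these cubes were essentially filled by the sublevel set, then
$V_f(t)\lesssim t^\alpha$ would give $N_f(h;A)\lesssim h^{\alpha\beta-d}$.
But a quadratic valley has width $h^{\beta/2}$ at height $h^\beta$, which
is much less than $h$ when $\beta>2$. The difficulty is to control
$N_f(h;A)$ when the sublevel set can be thin in any number of directions,
and in different numbers of directions at different places and scales.

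Our approach comes from the study of adversarial classification by
\citet{ZhangPengYang2026}. They bound the size of a neighborhood of a
decision boundary by counting crossings on coordinate lines. Each crossing
is assigned a scale $\ell$ by its Taylor expansion and is charged to the
volume of the set where the regression function is within $C\ell^\beta$ of
the threshold. The margin condition then pays for each scale. This is an
argument in codimension one, and it produces one phase transition, at
$\alpha\beta=1$. We carry it out with sections of every dimension, and
each dimension contributes a new transition.

\subsection{Related work}
\citet{AuerOrtnerSzepesvari2007} used a margin condition to improve
continuum-armed bandit rates in one dimension.
\citet{Minsker2013} studied the estimation of extreme values under
smoothness and margin conditions, and \citet{LocatelliCarpentier2018}
studied regret and adaptation. These works lead to the exponent
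$d-\alpha\beta$. The zooming and near-optimality dimensions of
\citet{KleinbergSlivkinsUpfal2008} and \citet{BubeckEtAl2011} express
regret through covering numbers. The associated methods compare function
values on cells. For general H\"older functions they exploit smoothness
up to order one, or up to order two at an unconstrained minimum.

For higher smoothness, \citet{LiuWangSingh2021} obtain regret
$T^{(\beta+d)/(2\beta+d)}$, up to logarithms, by running linear bandit
algorithms on polynomial features. They impose no margin condition, and
neither do \citet{PaquierEtAl2026}, who study sequential minimization of
H\"older functions and their derivatives. The closest statistical work is
that of \citet{WangBalakrishnanSingh2019}. They derive local minimax rates
for all $\beta$ in terms of sublevel volumes and recover $d-\alpha\beta$,
assuming that covering numbers of the sublevel sets are no larger than
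their volumes predict. We remove that assumption and show that the
exponent changes.

Bounding covering numbers by components of plane sections goes back to
Vitushkin; see \citet{YomdinComte2004} and \citet{FriedlandYomdin2014}.
Our Lemma~\ref{lem:grid} extends the shifted-grid argument in Lemma~B.3 of
\citet{ZhangPengYang2026}, and Theorem~\ref{thm:cover} is a
higher-codimension counterpart of their Lemma~B.4. Their proof bounds
crossings by Rolle's theorem, which is not available on higher-dimensional
sections. We show instead that, on a random section, a near-minimizer sees
the others at only boundedly many scales. Counting exceptional scales is
also the principle behind quantitative stratification
\citep{CheegerNaber2013}.

The algorithms are assembled from known devices: barycentric spanners
\citep{AwerbuchKleinberg2008}, elimination in misspecified linear models
\citep{LattimoreEtAl2020}, and median elimination \citep{EvenDarEtAl2006}.

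\subsection{Organization}
Section~\ref{sec:setup} states the assumptions and the covering
inequality. Section~\ref{sec:minimax} gives the upper and lower bounds.
Section~\ref{sec:adaptive} treats an unknown margin exponent, and
Section~\ref{sec:conclusion} lists what remains open. All proofs are in
the appendices.

\section{Problem formulation}
\label{sec:setup}
At time $t$, a possibly randomized strategy chooses $x_t\in\cX$ on the
basis of the past and observes $f(x_t)+\xi_t$. The $\xi_t$ are independent
standard Gaussian variables. After $T$ queries, the strategy may recommend
a point $\wh x_T\in\cX$.

\subsection{Model class and assumptions}
Let $\beta>0$ and $k:=\lceil\beta\rceil-1$. We write $|\cdot|$ for the
Euclidean norm.

\begin{assumption}[H\"older regularity]
\label{ass:holder}
The function $f\in C^k(\R^d)$ and its partial derivatives of order at most
$k$ are bounded by $L$. Those of order $k$ are $(\beta-k)$-H\"older with
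constant $L$.
\end{assumption}

\begin{assumption}[Location of the minimum]
\label{ass:location}
In the \emph{constrained} model nothing more is required, and
$q:=\beta\wedge1$. In the \emph{unconstrained} model $f\ge f^*$ on all of
$\R^d$, and $q:=\beta\wedge2$.
\end{assumption}

\begin{assumption}[Margin condition]
\label{ass:margin}
$V_f(t)\le C_\alpha t^\alpha$ for all $t>0$, where $0<\alpha\le d/q$.
\end{assumption}

\begin{remark}
The unconstrained model includes optimization on the torus. The
restriction $\alpha\le d/q$ loses nothing: Lemma~\ref{lem:growth} gives
$V_f(t)\gtrsim t^{d/q}$ for small $t$, so no function has a larger margin
exponent.
\end{remark}

Fix one of the two models and let $\cF$ be the class of functions
satisfying these assumptions. The minimax optimization error and regret
are
\[
\mathcal E_T:=\inf\sup_{f\in\cF}\E\Delta(\wh x_T),\qquad
\mathcal R_T:=\inf\sup_{f\in\cF}\E\sum_{t=1}^T\Delta(x_t),
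\]
with infima over strategies. Recommending a uniformly chosen query shows
that
\begin{equation}
\mathcal E_T\le\mathcal R_T/T.
\label{eq:compare}
\end{equation}
Constants implicit in $\lesssim$ and $\asymp$ depend only on
$d,\beta,L,\alpha,C_\alpha$, and on $A$ where it appears.

\subsection{A geometric bound on the number of near-optimal cells}
For $h\in\{1,1/2,1/4,\ldots\}$, let $\cD_h$ be the set of dyadic numbers
in $[h,1/2]$. Dyadic cubes are made disjoint by the usual half-open
convention. The first result does not use the margin condition.

\begin{theorem}
\label{thm:cover}
Let $f$ satisfy Assumptions~\ref{ass:holder} and~\ref{ass:location}, and
let $A\ge1$. There are constants $A_*,C$, depending only on $A,d,\beta,L$,
such that for every $c\in\{0,\ldots,d-1\}$ and every dyadic $h\le1$,
\begin{equation}
N_f(h;A)\le C\,h^{-(d-c-1)}
\Biggl\{1+\Biggl(\sum_{\rho\in\cD_h}
\sqrt{\frac{V_f(A_*\rho^\beta)}{\rho^{\,1+c\beta/q}}}\Biggr)^{2}\Biggr\}.
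\label{eq:cover}
\end{equation}
\end{theorem}

Thus the near-minimizers have codimension at least $c+1$, except where
they resemble a valley of codimension $c$. At scale $\rho$, such a valley
has width at least of order $\rho^{\beta/q}$, and the sum in
\eqref{eq:cover} charges it to the volume that this width forces.

Define
\begin{equation}
\kappa:=\lfloor q\alpha\rfloor+
\min\Bigl\{1,\frac\beta q\bigl(q\alpha-\lfloor q\alpha\rfloor\bigr)\Bigr\},
\qquad s:=d-\kappa\in[0,d).
\label{eq:kappa}
\end{equation}
Call $\alpha$ \emph{critical} if
$(\beta/q)(q\alpha-\lfloor q\alpha\rfloor)=1$. There are at most $d$
critical values, and none when $\beta=q$. Put $\Lambda(h):=\log^2(e/h)$ if
$\alpha$ is critical and $\Lambda(h):=1$ otherwise.

\begin{corollary}
\label{cor:cover}
For every $A\ge1$ and every dyadic $h\le1$,
\[
\sup_{f\in\cF}N_f(h;A)\lesssim\Lambda(h)\,h^{-s}.
\]
In particular, the set of minimizers of any $f\in\cF$ has upper
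box-counting dimension at most $s$.
\end{corollary}

\section{Minimax rates}
\label{sec:minimax}
The upper bound uses polynomial fits on a shrinking set of candidate
points. The lower bound hides a small well at the bottom of a valley.

\subsection{Piecewise polynomial elimination and upper bound}
\label{sec:algorithm}
Let $h_j:=2^{-j}$, $\delta_j:=h_j^\beta$ and $p:=\binom{d+k}{d}$. Let
$\phi(x)\in\R^p$ be the vector of monomials of degree at most $k$. Consider
a dyadic cube $Q$ of side $h_j$ and a finite set $\cA$ that meets it.
Choose points $y_1,\ldots,y_{p'}\in\cA\cap Q$ whose feature vectors form a
basis of the span of $\phi(\cA\cap Q)$ with maximal volume. By Cramer's
rule,
\[
\phi(x)=\sum_{i=1}^{p'}\lambda_i(x)\phi(y_i),\qquad
|\lambda_i(x)|\le1,\qquad x\in\cA\cap Q.
\]
A \emph{fit with $n$ repetitions} queries each $y_i$ exactly $n$ times,
computes the averages $\bar Y_i$, and returns
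$\wh f(x):=\sum_i\lambda_i(x)\bar Y_i$. It only queries points of $\cA$,
which is what keeps the regret small.

Put $e(Q):=\sum_i|\bar Y_i-f(y_i)|$. The weights $\lambda_i$ reproduce
polynomials of degree at most $k$. Comparing $f$ with its Taylor
polynomial at the center of $Q$ gives a constant $B=B(d,\beta,L)$ with
\begin{equation}
|\wh f(x)-f(x)|\le B\delta_j+e(Q),\qquad x\in\cA\cap Q.
\label{eq:fit}
\end{equation}
Conditionally on the past,
\begin{equation}
\E e(Q)\le pn^{-1/2},\qquad
\Pp\{e(Q)>u\}\le2p\,e^{-nu^2/(2p^2)}.
\label{eq:noise}
\end{equation}

The strategy runs in epochs $J=1,2,\ldots$ and maintains an incumbent
point $z$, initially arbitrary. Set
\[
B_1:=B+1,\qquad a_0:=1+\frac{2B_1}{2^\beta-1},\qquad
a_1:=a_0+B_1+1,\qquad R:=\lceil2^{2\beta+1}\rceil.
\]
By Corollary~\ref{cor:cover}, there is $C_N\ge1$ with
$N_f(h;1+2B_1)\le C_N\Lambda(h)h^{-s}$ on $\cF$. In epoch $J$, define
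\[
K_j:=
\begin{cases}
\lceil2C_N\Lambda(h_J)h_j^{-s}\rceil,&j\le J,\\
\lceil K_JR^{-(j-J)}\rceil,&j>J,
\end{cases}
\qquad
n_j:=\bigl\lceil D(|J-j|+1)\delta_j^{-2}\bigr\rceil,
\]
where $D=D(d,\beta)\ge1$ is a large constant. Let $J'$ be the first $j>J$
with $K_j=1$. Let $\mathcal G_J\subset\cX$ be a finite grid so fine that
$\min_{\mathcal G_J}\Delta\le\delta_J$ for every $f\in\cF$. Ties are broken
by a fixed rule throughout.

\begin{algorithm}[H]
\caption{Epoch $J$, with incumbent $z$}
\label{alg:epoch}
\begin{algorithmic}[1]
\State Query $z$ exactly $K_Jn_J$ times. Let $\tau$ be the average, and
set $\cA_0=\mathcal G_J$.
\For{$j=0,\ldots,J'$}
\State On each cube $Q$ of side $h_j$ meeting $\cA_j$, compute a fit
$\wh f_j$ with $n_j$ repetitions.
\State Keep the $K_j$ cubes with smallest $\min_{\cA_j\cap Q}\wh f_j$
(all of them if there are fewer).
\State Let $\cA_{j+1}$ consist of the $x\in\cA_j$ in kept cubes with
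$\wh f_j(x)\le\tau+a_1\delta_{j\wedge J}$.
\State If $\cA_{j+1}$ is empty, end the epoch without changing $z$.
\EndFor
\State Let $z'$ minimize $\wh f_{J'}$ on $\cA_{J'+1}$. Query it $n_J$
times, and let $\tau'$ be the average.
\State Replace $z$ by $z'$ if $\tau'<\tau$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:upper}
For every $T\ge1$, the strategy of Algorithm~\ref{alg:epoch} satisfies
\[
\sup_{f\in\cF}\E\sum_{t=1}^T\Delta(x_t)\lesssim
T\Bigl(\frac{\Lambda(1/T)}{T}\Bigr)^{\frac{\beta}{2\beta+s}}.
\]
\end{theorem}

\subsection{Geometric mechanism for the lower bound}
The information-theoretic step is a standard testing argument.

\begin{lemma}
\label{lem:hide}
Let $f_0\ge0$ on $\cX$. Let $\psi_1,\ldots,\psi_N$, $N\ge2$, take values
in $[0,\delta]$, and suppose that the sets $\{\psi_i>0\}$ are disjoint. If
each $f_i:=f_0-\psi_i$ belongs to $\cF$ and has minimum $-\delta$ on
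$\cX$, and if $\delta^2T\le N/4$, then $\mathcal E_T\ge\delta/4$.
\end{lemma}

We need a valley with room for many wells of depth $h^\beta$ and width
$h$. There are two ways to meet the margin condition. A \emph{steep}
coordinate, in which $f_0$ grows with exponent $q$, removes one dimension
from the valley and adds $1/q$ to the margin exponent. A \emph{flat}
coordinate, in which the valley has length $h^\gamma$ with
$0\le\gamma\le1$, removes $\gamma$ dimensions and adds $\gamma/\beta$.
Steep coordinates are more efficient, but they come only in whole numbers.
This explains \eqref{eq:kappa}, which can be rewritten as
\[
\kappa=\min\Bigl\{b+\gamma:\ b\in\{0,1,\ldots\},\ 0\le\gamma\le1,\
\frac bq+\frac\gamma\beta\ge\alpha\Bigr\}.
\]
Theorem~\ref{thm:cover} shows that no other geometry gives a larger
exponent $s$.

\begin{theorem}
\label{thm:lower}
Suppose that $C_\alpha$ is sufficiently large in terms of
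$d,\beta,L,\alpha$. Then $\mathcal E_T\gtrsim T^{-\beta/(2\beta+s)}$ for
all $T\ge1$.
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower}, together with
\eqref{eq:compare}, give the main result.

\begin{corollary}
\label{cor:minimax}
Under the condition of Theorem~\ref{thm:lower}, if $\alpha$ is not
critical, then
\[
\mathcal E_T\asymp T^{-\frac{\beta}{2\beta+s}},\qquad
\mathcal R_T\asymp T^{\frac{\beta+s}{2\beta+s}}.
\]
If $\alpha$ is critical, the same lower bounds hold, and the upper bounds
hold with an additional factor $\{\log(eT)\}^{2\beta/(2\beta+s)}$.
\end{corollary}

\begin{remark}[Phases]
When $\beta=q$, we recover $\kappa=\alpha\beta$. When $\beta>q$, we have
$q\alpha\le\kappa\le\alpha\beta$. The first inequality is an equality
exactly when $q\alpha$ is an integer, and the second exactly when
$\alpha\beta\le1$. On each interval $[c/q+1/\beta,(c+1)/q]$, a stronger
margin condition does not improve the exponent; see
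Figure~\ref{fig:stairs}. Regret of order $\sqrt T$ is attainable if
$\alpha>(d-1)/q+1/\beta$, with no assumption on the Hessian. Below this
threshold, the minimax regret is polynomially larger.
\end{remark}

For example, take the unconstrained model with $d=2$, $\beta=4$ and
$\alpha=1/2$. Ignoring the margin gives optimization error $T^{-2/5}$, and
so does using the margin with only two derivatives. The exponent
$d-\alpha\beta$ predicts $T^{-1/2}$. The minimax rate is $T^{-4/9}$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=5.5cm,y=1.1cm,font=\small]
\draw[->] (0,0)--(1.62,0) node[right]{$\alpha$};
\draw[->] (0,0)--(0,3.5) node[above]{$\kappa$};
\draw[dashed] (0,0)--(0.82,3.28) node[left]{$\alpha\beta$};
\draw[dotted,thick] (0,0)--(1.5,3);
\node at (1.22,2.1) {$q\alpha$};
\draw[blue,very thick]
(0,0)--(.25,1)--(.5,1)--(.75,2)--(1,2)--(1.25,3)--(1.5,3);
\foreach \x/\y in {.25/1,.75/2,1.25/3} \fill (\x,\y) circle (2pt);
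\foreach \x in {0.5,1,1.5} \draw (\x,.06)--(\x,-.06) node[below]{$\x$};
\foreach \y in {1,2,3} \draw (.012,\y)--(-.012,\y) node[left]{$\y$};
\end{tikzpicture}
\caption{The dimension reduction $\kappa=d-s$ in the unconstrained model
with $\beta=4$ and $d=3$. The dots mark the critical values of $\alpha$.}
\label{fig:stairs}
\end{figure}

\section{Adaptation to the margin}
\label{sec:adaptive}
Algorithm~\ref{alg:epoch} uses $\alpha$ through the numbers $K_j$. A
simpler procedure needs only $\beta$, $L$ and the horizon $T\ge2$. Start
from a finite grid $\cA_0$ with $\min_{\cA_0}\Delta\le1/T$. For
$j=0,1,\ldots$, compute a fit $\wh f_j$ with
$\lceil6p^2\delta_j^{-2}\log T\rceil$ repetitions on every cube of side
$h_j$ meeting $\cA_j$, and set
\[
\cA_{j+1}:=\Bigl\{x\in\cA_j:
\wh f_j(x)\le\min_{\cA_j}\wh f_j+2B_1\delta_j\Bigr\}.
\]
Stop after $T$ queries.

\begin{theorem}
\label{thm:adaptive}
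There is $A=A(d,\beta,L)$ such that, for every $f$ satisfying
Assumption~\ref{ass:holder}, this procedure has
\begin{equation}
\E\sum_{t=1}^T\Delta(x_t)\lesssim
\inf_{J\ge0}\Bigl\{\log T\sum_{j=0}^JN_f(h_j;A)h_j^{-\beta}
+Th_J^\beta\Bigr\}.
\label{eq:instance}
\end{equation}
Consequently, in both models and for every $\alpha$,
\[
\sup_{f\in\cF}\E\sum_{t=1}^T\Delta(x_t)\lesssim
T\Bigl(\frac{\Lambda(1/T)\log T}{T}\Bigr)^{\frac{\beta}{2\beta+s}}.
\]
\end{theorem}

Inserting \eqref{eq:cover} into \eqref{eq:instance} also bounds the regret
for an individual function in terms of its sublevel volumes alone.

\section{Conclusion and Discussion}
\label{sec:conclusion}
Smoothness and a margin condition determine the minimax exponent of noisy
global optimization without any further regularity of the sublevel sets.
The exponent is attained by valleys with an integer number of steep
directions and one partly flat direction. That integer is the source of
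the staircase.

Two logarithmic questions are not settled here. We do not identify the
exact logarithmic factor at the critical values of $\alpha$, and we do not
know whether the logarithm in Theorem~\ref{thm:adaptive} is necessary. It
would also be interesting to find the corresponding exponent under
anisotropic smoothness, where a valley need not follow the coordinate
axes.

\appendix
\paragraph{Notation for the appendices.}
We write $B(z,r)$ for a closed Euclidean ball and $\cN(Y,r)$ for the least
number of balls of radius $r$ that cover $Y$. Let $P_z$ be the Taylor
polynomial of $\Delta$ of degree $k$ at $z$. With $L_1:=d^{k/2}L$,
\begin{equation}
|\Delta(x)-P_z(x)|\le L_1|x-z|^\beta.
\label{eq:taylor}
\end{equation}
We use one result from real geometry. It follows from the o-minimality of
the real exponential field \citep{Wilkie1996} and uniform finiteness
\citep[Chapter~3]{vandenDries1998}.
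\begin{quote}
\textbf{(F)} Let $S\subset\R^a\times\R^n$ be defined by a first-order
formula built from real polynomials, the exponential function and
inequalities. Then the number of connected components of
$\{x:(w,x)\in S\}$ is bounded uniformly in $w\in\R^a$.
\end{quote}

\section{Proof of the covering bound}
\label{app:cover}
Fix $c$ and put $m:=d-c-1$. The case $h=1$ is trivial, so let $h\le1/2$.
Let $\cZ$ be a maximal subset of $E_f(Ah^\beta)$ whose points are at mutual
distance at least $h$. Then $N_f(h;A)\lesssim\#\cZ$, and it suffices to
bound $\#\cZ$. Constants in the proof of Theorem~\ref{thm:cover} depend
only on $A,d,\beta,L$. The auxiliary lemmas are in
Appendix~\ref{app:aux}.

\subsection{Sections through one near-minimizer}
Put $A_1:=A+L_1$. For $z\in\cZ$, define
\[
Z_z:=\{x\in\cX:P_z(x)\le A_1|x-z|^\beta\}.
\]
If $z'\in\cZ\setminus\{z\}$, then $\Delta(z')\le Ah^\beta\le A|z'-z|^\beta$.
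Hence \eqref{eq:taylor} gives
\begin{equation}
\cZ\setminus\{z\}\subset Z_z.
\label{eq:contains}
\end{equation}
A single polynomial thus constrains the positions of all the other points,
at all distances from $z$.

For a linear subspace $W$ of dimension $c+1$, let
\[
H(z,W):=\bigl\{r>0:\ \exists x\in Z_z,\ |x-z|=r,\
\dist(x-z,W)\le h\bigr\}.
\]
Apply (F), taking as parameters $z$, $h$, $A_1$, the coefficients of $P_z$
and the projection matrix of $W$. It shows that $H(z,W)$ is a union of at
most $M_0=M_0(d,\beta)$ intervals, some of which may be points.

Let $C_g$ be the constant in Lemma~\ref{lem:growth}, and set
$A_*:=2^{\beta+1}(A_1+L_1)+C_g$. For $\rho\in\cD_h$, define the normalized
local volume
\[
v_z(\rho):=
\frac{\Leb\{E_f(A_*\rho^\beta)\cap B(z,3\rho)\}}{\rho^{\,d-c+c\beta/q}}.
\]

\begin{lemma}
\label{lem:hit}
Let $W$ be a uniformly distributed subspace of dimension $c+1$. For
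$z\in\cZ$ and $\rho\in\cD_h$,
\[
\E_W\int_{H(z,W)\cap[\rho,2\rho]}\frac{dr}{r}
\lesssim\frac h\rho+v_z(\rho).
\]
\end{lemma}

\begin{proof}
The part of $Z_z$ at distance between $\rho$ and $2\rho$ from $z$ lies in
the compact set
\[
Y:=\{x\in\cX:\rho\le|x-z|\le2\rho,\ P_z(x)\le A_1(2\rho)^\beta\}.
\]
By \eqref{eq:taylor}, $\Delta\le(A_1+L_1)(2\rho)^\beta$ on $Y$. Put
$\varepsilon:=\rho^{\beta/q}\le\rho$. By Lemma~\ref{lem:growth}, every
point of $\cX$ within distance $\varepsilon$ of $Y$ belongs to
$E_f(A_*\rho^\beta)\cap B(z,3\rho)$.

Take a maximal $\varepsilon$-separated subset of $Y$. The open balls of
radius $\varepsilon/2$ around its points are disjoint, and each meets
$\cX$ in volume $\gtrsim\varepsilon^d$. Therefore
$\cN(Y,\varepsilon)\varepsilon^d\lesssim
v_z(\rho)\rho^{d-c}\varepsilon^c$, that is,
\begin{equation}
\cN(Y,\varepsilon)(\varepsilon/\rho)^{d-c}\lesssim v_z(\rho).
\label{eq:thin}
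\end{equation}
Let $\theta:=\max\{h,\varepsilon\}\le\rho$. We claim that
\begin{equation}
\cN(Y,\theta)(\theta/\rho)^{d-c}\lesssim h/\rho+v_z(\rho).
\label{eq:theta}
\end{equation}
If $\theta=\varepsilon$, this follows from \eqref{eq:thin}. If $\theta=h$,
combine \eqref{eq:thin} with Lemma~\ref{lem:grid}. That lemma applies
because, by (F), the sections of $Y$ by axis-parallel planes have a
bounded number of components.

Cover $Y$ by at most $\cN(Y,\theta)$ balls of radius $2\theta$ with
centers in $Y$. If $r\in H(z,W)\cap[\rho,2\rho]$, then some center $y$
satisfies
\[
\bigl|r-|y-z|\bigr|\le2\theta,\qquad\dist(y-z,W)\le3\theta.
\]
The first condition restricts $r$ to a set of $dr/r$-measure at most
$4\theta/\rho$. For the second, $\dist(y-z,W)/|y-z|$ has the law of the
norm of $m$ coordinates of a uniform point on the unit sphere of $\R^d$.
Since $|y-z|\ge\rho$ and $m<d$, the second condition has probability
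$\lesssim(\theta/\rho)^m$. Sum over the centers and use $m+1=d-c$ and
\eqref{eq:theta}.
\end{proof}

\subsection{Stopping scales and counting}
\begin{proof}[Proof of Theorem~\ref{thm:cover}]
For $\rho\in\cD_h$, let
\[
U(\rho):=\frac{V_f(A_*\rho^\beta)}{\rho^{1+c\beta/q}}>0,\qquad
w_\rho:=\frac{\sqrt{U(\rho)}}{\sum_{\rho'\in\cD_h}\sqrt{U(\rho')}}.
\]
The weights $w_\rho$ sum to one. Let $\ell(z)$ be the smallest
$\rho\in\cD_h$ with $v_z(\rho)>w_\rho$, and put $\ell(z):=1$ if there is
none.

Fix $\ell\in\cD_h\cup\{1\}$, and partition $\cX$ into cubes of side
$\ell/\lceil\sqrt d\rceil$. Each has diameter at most $\ell$. For one such
cube $S$, let $\cZ_S:=\{z\in\cZ\cap S:\ell(z)=\ell\}$.

\emph{Step 1: $\#\cZ_S\lesssim(\ell/h)^m$.}
For $z\in\cZ_S$, Lemma~\ref{lem:hit} gives
\[
\E_W\int_{H(z,W)\cap[h,\ell]}\frac{dr}r
\lesssim\sum_{\rho\in\cD_h,\ \rho<\ell}\Bigl(\frac h\rho+w_\rho\Bigr)\le3.
\]
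So this expectation is at most a constant $C_1$. Call $z$ \emph{good} for
$W$ if the integral is at most $2C_1$. By Markov's inequality and
averaging, there is a $W$ for which at least half of $\cZ_S$ is good. Fix
this $W$.

For good $z$, the set $H(z,W)\cap[h,\ell]$ consists of at most $M_0$
intervals of total logarithmic length at most $2C_1$. Thus
$\lfloor\log_2r\rfloor$ takes at most
$M:=\lceil2C_1/\log2\rceil+2M_0$ values on it.

The projection of $S$ onto the $m$-dimensional space $W^\perp$ can be
partitioned into $\lesssim(\ell/h)^m$ pieces of diameter at most $h$.
Suppose that two distinct good points $z,z'$ project into the same piece.
Then $\dist(z'-z,W)\le h$ and $h\le|z'-z|\le\ell$. By
\eqref{eq:contains}, $|z'-z|\in H(z,W)\cap[h,\ell]$.
Lemma~\ref{lem:scales} now shows that at most $\lceil4\sqrt d\rceil^{dM}$
good points project into each piece. This proves Step~1.

\emph{Step 2: the number of occupied cubes.}
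For $\ell=1$, the number of cubes $S$ is bounded. For $\ell\le1/2$, choose
one point $z$ from each nonempty $\cZ_S$. The balls $B(z,3\ell)$ have
bounded overlap, and $v_z(\ell)>w_\ell$ for each chosen point. Hence
\[
\#\{S:\cZ_S\ne\varnothing\}\lesssim
\frac{V_f(A_*\ell^\beta)}{w_\ell\,\ell^{\,d-c+c\beta/q}}
=\frac{U(\ell)}{w_\ell\,\ell^m}.
\]
Multiplying the two bounds and summing over $\ell$ yields
\[
\#\cZ\lesssim h^{-m}\Bigl\{1+\sum_{\ell\in\cD_h}\frac{U(\ell)}{w_\ell}\Bigr\}
=h^{-m}\Bigl\{1+\Bigl(\sum_{\ell\in\cD_h}\sqrt{U(\ell)}\Bigr)^2\Bigr\}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
First suppose that $q\alpha<d$, and take $c=\lfloor q\alpha\rfloor$. The
margin condition gives $U(\rho)\lesssim\rho^\sigma$, where
$\sigma:=(\beta/q)(q\alpha-c)-1$. The expression in braces in
\eqref{eq:cover} is then $\lesssim1$ if $\sigma>0$,
$\lesssim\log^2(e/h)$ if $\sigma=0$, and $\lesssim h^\sigma$ if
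$\sigma<0$. Since $s=d-c-1-\min\{0,\sigma\}$, this is the claim.

Now let $q\alpha=d$, so that $s=0$. If $\beta>q$, take $c=d-1$; then
$\sigma=\beta/q-1>0$ and the count is bounded. If $\beta=q$,
Lemma~\ref{lem:growth} shows that every cube counted by $N_f(h;A)$ lies in
$E_f(Ch^\beta)$. Hence
$N_f(h;A)\le h^{-d}V_f(Ch^\beta)\lesssim1$.

Finally, the set of minimizers is contained in $E_f(h^\beta)$ for every
$h$, which gives the dimension bound.
\end{proof}

\subsection{Auxiliary technical lemmas}
\label{app:aux}

\begin{lemma}
\label{lem:growth}
Under Assumptions~\ref{ass:holder} and~\ref{ass:location}, there is
$C_g=C_g(d,\beta,L)$ such that
\[
\Delta(x)\le2\Delta(z)+C_g|x-z|^q,\qquad x,z\in\cX.
\]
\end{lemma}
\begin{proof}
If $q\le1$, then $f$ is $q$-H\"older and the claim is immediate. Otherwise
the model is unconstrained and $\nabla f$ is $(q-1)$-H\"older on $\R^d$.
With $u=x-z$, first-order expansions at $z$ give
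\[
\Delta(z+u)+\Delta(z-u)\le2\Delta(z)+C_g|u|^q.
\]
The term $\Delta(z-u)$ is nonnegative and can be dropped.
\end{proof}

\begin{lemma}
\label{lem:grid}
Let $Y$ be a compact subset of a ball of radius $2\rho$ in $\R^d$. Suppose
that its intersection with every axis-parallel affine plane, of any
dimension from $0$ to $d$, has at most $M_1$ components. For
$0<\varepsilon\le\theta\le\rho$ and $c\in\{0,\ldots,d-1\}$,
\[
\cN(Y,\theta)\le C_dM_1\Bigl\{(\rho/\theta)^{d-c-1}
+(\varepsilon/\theta)^{d-c}\cN(Y,\varepsilon)\Bigr\}.
\]
\end{lemma}
\begin{proof}
Consider the grid $u+\theta\mathbb Z^d$, with $u$ uniform on
$[0,\theta)^d$. It suffices to bound the expected number of closed grid
cubes meeting $Y$.

For each such cube, choose a face $F$ of least dimension that meets $Y$,
allowing the cube itself. Then $Y$ misses the relative boundary of $F$.
So the relative interior of $F$ contains a whole component of $Y\cap\Pi$,
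where $\Pi$ is the plane spanned by $F$. A component lies in the relative
interior of at most one face spanning $\Pi$, and a face belongs to at most
$2^d$ cubes. The number of cubes meeting $Y$ is therefore at most $2^dM_1$
times the number of grid planes, of all dimensions, that meet $Y$.

Let $I$ be a set of $i$ coordinates and $\pi_I$ the corresponding
projection. Among the grid planes obtained by fixing the coordinates in
$I$, the expected number meeting $Y$ is $\theta^{-i}\Leb_i(\pi_IY)$; for
$i=0$ it is at most one. If $i\le d-c-1$, this is at most
$(4\rho/\theta)^{d-c-1}$. If $i\ge d-c$, it is at most
\[
(2\varepsilon/\theta)^i\cN(Y,\varepsilon)
\le2^d(\varepsilon/\theta)^{d-c}\cN(Y,\varepsilon).
\]
Sum over $I$.
\end{proof}

\begin{lemma}
\label{lem:scales}
Let $X\subset\R^d$ be finite. Suppose that, for each $z\in X$, the integer
$\lfloor\log_2|z'-z|\rfloor$ takes at most $M$ values as $z'$ ranges over
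$X\setminus\{z\}$. Then $\#X\le\lceil4\sqrt d\rceil^{dM}$.
\end{lemma}
\begin{proof}
We use induction on $M$. If $M=0$, then $\#X\le1$. Otherwise, assume that
$X$ has diameter $r>0$. Split a cube of side $r$ containing $X$ into
$\lceil4\sqrt d\rceil^d$ cubes of diameter at most $r/4$. Every $z\in X$
is at distance at least $r/2$ from some point of $X$. The corresponding
value of $\lfloor\log_2|z'-z|\rfloor$ cannot occur within the small cube
containing $z$. The part of $X$ in each small cube thus satisfies the
hypothesis with $M-1$.
\end{proof}

\section{Proof of the upper bound}
\label{app:upper}
Fix an epoch $J$. We analyze it as if it were run to completion, which can
only increase its regret. At level $j$, at most $2^dRK_j$ cubes meet
$\cA_j$. Indeed, there is one cube at level $0$, and afterwards there are
at most $2^dK_{j-1}\le2^dRK_j$.

For $j\le J$ we have $K_j\le K_J$. For $J<j\le J'$ we have
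$K_j\le(1+R)K_JR^{-(j-J)}$. Since $R\ge2^{2\beta+1}$, geometric summation
gives
\begin{equation}
\sum_{j=0}^{J'}K_jn_j\lesssim K_J\delta_J^{-2},\qquad
\sum_{j=0}^{J'}K_jn_j\delta_{j\wedge J}\lesssim K_J\delta_J^{-1}.
\label{eq:sums}
\end{equation}

\subsection{Quality of the incumbent}
Call a cube at level $j$ \emph{accurate} if $e(Q)\le\delta_j$. By
\eqref{eq:fit}, the error of the fit on an accurate cube is at most
$B_1\delta_j$. Let $\bar x_j$ minimize $f$ on $\cA_j$. Call level $j$
\emph{regular} if the cube containing $\bar x_j$ is accurate and fewer
than $K_j/2$ cubes are inaccurate. By \eqref{eq:noise} and Markov's
inequality, the conditional probability that level $j$ is not regular is
at most
\[
(1+2^{d+1}R)\,2p\,e^{-D(|J-j|+1)/(2p^2)}.
\]
Also, $\Pp\{\tau<f^*-\delta_J\}\le e^{-D/2}$. Let $\Omega$ be the event
that $\tau\ge f^*-\delta_J$ and all levels reached are regular. Choose $D$
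so large that
\begin{equation}
\Pp(\Omega^c\mid\text{previous epochs})\le2^{-\beta-1}.
\label{eq:fail}
\end{equation}

We show by induction that, on $\Omega$, the sets $\cA_j$ are nonempty and
\begin{equation}
\Delta(\bar x_j)\le\delta_J+2B_1\sum_{J<i<j}\delta_i\le a_0\delta_J,
\qquad0\le j\le J'+1.
\label{eq:induction}
\end{equation}
This holds for $j=0$ by the choice of the grid. If it holds at $j\le J'$,
then
\[
\wh f_j(\bar x_j)\le f^*+a_0\delta_J+B_1\delta_j
\le\tau+a_1\delta_{j\wedge J}.
\]
If the cube containing $\bar x_j$ is kept, then $\bar x_j\in\cA_{j+1}$,
and the induction continues.

Suppose that it is not kept. Then $K_j$ other cubes are kept, and more
than $K_j/2$ of them are accurate. Each of these contains a point
$x\in\cA_j$ with $\wh f_j(x)\le\wh f_j(\bar x_j)$. Such a point satisfies
\[
x\in\cA_{j+1},\qquad\Delta(x)\le\Delta(\bar x_j)+2B_1\delta_j.
\]
For $j>J$, this proves \eqref{eq:induction} at $j+1$. For $j\le J$, it
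would give more than $K_j/2$ cubes meeting $E_f((1+2B_1)\delta_j)$,
contrary to the definition of $K_j$. The induction is complete.

Since $K_{J'}=1$, all cubes at level $J'$ are accurate on $\Omega$. The
point $z'$ minimizes $\wh f_{J'}$ over all of $\cA_{J'}$, so on $\Omega$,
\[
\Delta(z')\le\Delta(\bar x_{J'})+2B_1\delta_{J'}\le a_0\delta_J.
\]
Let $G_J$ be the value of $\Delta$ at the incumbent after epoch $J$, so
that $G_0\le2L$. If $z'$ is produced, the final comparison gives
\[
G_J\le\min\{G_{J-1},\Delta(z')\}+|\tau-f(z)|+|\tau'-f(z')|.
\]
Otherwise $G_J=G_{J-1}$. Each of the two noise terms has mean at most
$\delta_J$. With \eqref{eq:fail}, we obtain
$\E G_J\le(a_0+2)\delta_J+2^{-\beta-1}\E G_{J-1}$. Since
$\delta_{J-1}=2^\beta\delta_J$, it follows that
\begin{equation}
\E G_J\lesssim\delta_J,\qquad J\ge0.
\label{eq:incumbent}
\end{equation}

\subsection{Regret of an epoch}
The estimates in this subsection do not assume $\Omega$. Put
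$\Gamma:=|\tau-f^*|$. By \eqref{eq:incumbent},
$\E\Gamma\le\E G_{J-1}+\delta_J\lesssim\delta_J$. If $x\in\cA_{j+1}$ lies
in the level-$j$ cube $Q$, then the threshold in the algorithm and
\eqref{eq:fit} give
\begin{equation}
\Delta(x)\le\Gamma+(a_1+B)\delta_{j\wedge J}+e(Q).
\label{eq:survivor}
\end{equation}
At level $j+1$, at most $2^dp$ points are queried inside each of the at
most $K_j$ kept cubes. The sum of $e(Q)$ over kept cubes is at most its sum
over all cubes fitted at level $j$. By \eqref{eq:noise}, the latter has
expectation $\lesssim K_j\delta_j$. The expected regret at level $j+1$ is
therefore
\[
\lesssim n_{j+1}K_j\delta_{j\wedge J}\lesssim n_jK_j\delta_{j\wedge J}.
\]
Level $0$ costs at most $2Lpn_0$. The queries at $z$ cost
$K_Jn_J\E G_{J-1}\lesssim K_J\delta_J^{-1}$. By \eqref{eq:survivor} with
$j=J'$, the queries at $z'$ cost $\lesssim n_J\delta_J$ in expectation.
Using \eqref{eq:sums}, the expected regret of epoch $J$ is
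\begin{equation}
\lesssim K_J\delta_J^{-1}\lesssim\Lambda(h_J)h_J^{-(\beta+s)}.
\label{eq:epoch}
\end{equation}

\subsection{Summation over epochs}
The first line of epoch $J$ already uses at least
$\Lambda(h_J)h_J^{-(2\beta+s)}$ queries. Let $J_*$ be the smallest $J\ge1$
for which this quantity is at least $T$. The first $T$ queries then belong
to epochs $1,\ldots,J_*$. By minimality,
$\Lambda(h_{J_*})h_{J_*}^{-(2\beta+s)}\asymp T$ and
$J_*\lesssim\log(eT)$. Summing \eqref{eq:epoch} bounds the expected regret
by a constant times
\[
\Lambda(h_{J_*})h_{J_*}^{-(\beta+s)}\asymp Th_{J_*}^\beta
\lesssim T\Bigl(\frac{\Lambda(1/T)}T\Bigr)^{\frac\beta{2\beta+s}}.
\]
This proves Theorem~\ref{thm:upper}.

\section{Proof of the lower bound}
\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Fix a strategy, and let $\Pp_i$ be the law of the experiment under $f_i$,
for $0\le i\le N$. Let $S_i:=\{\psi_i>0\}$, and let $T_i$ be the number of
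queries in $S_i$. The chain rule gives
$\operatorname{KL}(\Pp_0,\Pp_i)\le\delta^2\E_0T_i/2$. Since
$\sum_iT_i\le T$, Pinsker's and Jensen's inequalities give
\[
\frac1N\sum_{i=1}^N\Pp_i(\wh x_T\in S_i)
\le\frac1N+\frac\delta2\sqrt{\frac TN}\le\frac34.
\]
Outside $S_i$, the function $f_i$ exceeds its minimum by at least
$\delta$. The expected error is thus at least $\delta/4$ for some $i$.
\end{proof}

We now prove Theorem~\ref{thm:lower}. Define
\[
g(u):=
\begin{cases}
u,&\text{in the constrained model with }\beta>1,\\
|u-1/2|^q,&\text{otherwise}.
\end{cases}
\]
In the second case, $q=\beta$ or $q=2$. Hence $g$ is always locally
$\beta$-H\"older. It is nonnegative on $[0,1]$, has a zero there, and
satisfies $\Leb\{u\in[0,1]:g(u)\le t\}\le2t^{1/q}$.

Fix a smooth compactly supported $\chi:\R^d\to[0,1]$ that equals one on
$\cX$. Below, $c_0\in(0,1/2]$ is a small constant depending on
$d,\beta,L$. In the unconstrained model, both constructions have $f_0\ge0$
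on $\R^d$. Then $f_i\ge-\delta$ on $\R^d$, as
Assumption~\ref{ass:location} requires.

\subsection{The regime $s>0$}
Let $b:=\lfloor\kappa\rfloor\le d-1$ and $\gamma:=\kappa-b\in[0,1)$. By
\eqref{eq:kappa},
\begin{equation}
\frac bq+\frac\gamma\beta\ge\alpha.
\label{eq:budget}
\end{equation}
Set
\[
M:=\bigl\lceil(4T)^{1/(2\beta+s)}\bigr\rceil\ge2,\qquad h:=1/M,\qquad
\delta:=c_0h^\beta,\qquad w:=h\lceil M^{1-\gamma}\rceil.
\]
Then $w\le\min\{1,2h^\gamma\}$. Write $y=(x_{b+1},\ldots,x_d)$. Partition
$[0,w]\times[0,1]^{d-b-1}$ into $N$ cubes of side $h$, with centers
$y^1,\ldots,y^N$. We have $N\ge\max\{2,M^s\}$, and so $\delta^2T\le N/4$.

Choose a smooth $\omega:\R^{d-b}\to[0,1]$, supported in
$(-1/2,1/2)^{d-b}$, with $\omega(0)=1$. Put
$\varphi(u):=\omega(u)(1-d^{-1}\sum_l|u_l|^\beta)\in[0,1]$, and define
\[
f_0(x):=c_0\chi(x)\Bigl\{\sum_{l=1}^bg(x_l)+(x_{b+1}-w)_+^\beta\Bigr\},
\qquad
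\psi_i(x):=\delta\,\varphi\Bigl(\frac{y-y^i}h\Bigr).
\]
The power-type wall around the flat region is as in Lemma~C.2 of
\citet{ZhangPengYang2026}. The functions $|u|^\beta$ and $u_+^\beta$ are
locally $\beta$-H\"older, and the H\"older norm of
$h^\beta\varphi(\cdot/h)$ is bounded uniformly in $h\le1$. Thus
$f_i=f_0-\psi_i$ satisfies Assumption~\ref{ass:holder} for small $c_0$.
Its minimum on $\cX$ is $-\delta$, attained where $y=y^i$ and
$g(x_l)=0$ for $l\le b$.

It remains to check the margin condition. On $\cX$,
\[
\frac{f_i(x)+\delta}{c_0}=\sum_{l=1}^bg(x_l)+(x_{b+1}-w)_+^\beta
+h^\beta\Bigl\{1-\varphi\Bigl(\frac{y-y^i}h\Bigr)\Bigr\},
\]
and all the terms are nonnegative. Suppose that this sum is at most
$t\le1$. If $t<h^\beta$, then $y$ lies in the $i$th cube and
$\sum_l|y_l-y^i_l|^\beta\le dt$. If $t\ge h^\beta$, then
$x_{b+1}\le w+t^{1/\beta}\le3t^{\gamma/\beta}$. Therefore
\[
V_{f_i}(c_0t)\lesssim
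\begin{cases}
t^{b/q+(d-b)/\beta},&t<h^\beta,\\
t^{b/q+\gamma/\beta},&h^\beta\le t\le1,
\end{cases}
\]
with constants depending only on $d$ and $\beta$. By \eqref{eq:budget} and
$d-b\ge\gamma$, both powers are at most $t^\alpha$. For $t>1$ we use
$V_{f_i}\le1$. Hence $f_i\in\cF$ for sufficiently large $C_\alpha$.
Lemma~\ref{lem:hide} gives
$\mathcal E_T\ge\delta/4\gtrsim T^{-\beta/(2\beta+s)}$.

\subsection{The regime $s=0$}
In the constrained model with $\beta>1$, let $G(u):=u(1-u)$ and
$(u_1,u_2):=(0,1)$. Otherwise, let $G(u):=|(u-1/4)(u-3/4)|^q$ and
$(u_1,u_2):=(1/4,3/4)$. Choose a smooth $\omega:\R\to[0,1]$, supported in
$(-1/4,1/4)$, with $\omega(0)=1$. Put $\delta:=c_0T^{-1/2}$ and
\[
f_0(x):=c_0\chi(x)\Bigl\{\sum_{l<d}g(x_l)+G(x_d)\Bigr\},\qquad
\psi_i(x):=\delta\,\omega(x_d-u_i),\quad i=1,2.
\]
For small $c_0$, each $f_i$ satisfies Assumption~\ref{ass:holder} and has
minimum $-\delta$ on $\cX$. Since $f_i+\delta\ge f_0$, for $t\le1$ we have
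\[
V_{f_i}(c_0t)\le\Leb\{x\in\cX:f_0(x)\le c_0t\}\lesssim t^{d/q}\le t^\alpha,
\]
again with a constant depending only on $d$ and $\beta$. So $f_i\in\cF$
for sufficiently large $C_\alpha$. Lemma~\ref{lem:hide} with $N=2$ gives
$\mathcal E_T\gtrsim T^{-1/2}$. This completes the proof of
Theorem~\ref{thm:lower}.

\section{Proof of the adaptive bound}
\label{app:adaptive}
\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
At most $T$ fits are started. By \eqref{eq:noise}, each has conditional
probability at most $2pT^{-3}$ of being completed with $e(Q)>\delta_j$.
The event that this happens for some fit contributes at most $4pL/T$ to
the expected regret. We work on its complement, where every completed fit
at level $j$ has error at most $B_1\delta_j$.

A minimizer of $f$ on $\cA_0$ is then never removed. If level $j$ is
completed, every $x\in\cA_{j+1}$ satisfies
$\Delta(x)\le1/T+4B_1\delta_j$. Completion also implies
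$\delta_j^{-2}\le T$, and hence $1/T\le\delta_j$. With
$A:=\max\{2L,2^\beta(4B_1+1)\}$, every level that is started therefore has
\[
\cA_j\subset E_f(A\delta_j).
\]
Level $j$ makes $\lesssim N_f(h_j;A)\delta_j^{-2}\log T$ queries, each
with regret at most $A\delta_j$. All levels beyond $J$ together contribute
at most $AT\delta_J$. This proves \eqref{eq:instance}.

For $f\in\cF$, Corollary~\ref{cor:cover} bounds the expression in braces
in \eqref{eq:instance} by a constant times
$\Lambda(h_J)h_J^{-(\beta+s)}\log T+Th_J^\beta$. If
$\Lambda(1/T)\log T\le T$, choose
$h_J\asymp\{\Lambda(1/T)\log T/T\}^{1/(2\beta+s)}$, for which
$\Lambda(h_J)\lesssim\Lambda(1/T)$. Otherwise, use the trivial bound
$2LT$.
\end{proof}

\end{document}
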